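\documentclass[11pt,reqno]{amsart}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{amsmath,amssymb,mathtools}
\usepackage[letterpaper,textwidth=6.05in,textheight=8.8in,centering]{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\Pv}{P^{\mathrm{vir}}}
\DeclareMathOperator{\SP}{SP}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Gr}{Gr}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Map}{Map}
\DeclareMathOperator{\Irr}{Irr}
\DeclareMathOperator{\rank}{rank}

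\title[Chow varieties of arbitrary degree]{Cohomology and homotopy of Chow varieties of arbitrary degree}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}

\begin{abstract}
Let $D(d)$ be the Lawson--Michelsohn limit of the Chow varieties
$C_{p,d}(\PP^n)$ of cycles of degree $d$. For every $d$ we determine the
rational cohomology ring of $D(d)$ modulo nilpotents: it is a ring of symmetric
functions defined by one identity, which comes from quadrics.
We show that the cohomology of all Chow varieties of a fixed degree is pure Tate
up to a bounded error in the Hodge types, and that their virtual Poincar\'e
polynomials obey a single formula in $p$ and $n$.
We find the asymptotics of the Betti numbers of $D(d)$ and of the pairs
$(D(d),D(e))$ over every field.
Finally, for every $d\geq2$, the kernel of
$\pi_*(D(d))\to\pi_*(D(\infty))$ has exponential growth.
\end{abstract}
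\maketitle

\section{Introduction}
Write $C_{p,d}(\PP^n)$ for the Chow variety of effective $p$-cycles of degree
$d$ in complex projective $n$-space. For $d=1$ it is a Grassmannian. For $d=2$,
Chen, Hu and Ma \cite{CHM} proved that its rational cohomology is pure Tate and
computed it. Their argument starts from a classification of cycles, which is not
available in general degree. The answer changes as well: Chen and Hu \cite{CH}
found odd cohomology, not of Tate type, on $C_{1,d}(\PP^3)$ for all $d\geq13$.

Letting dimension and codimension grow, Lawson and Michelsohn \cite[\S7]{LM}
obtained a filtration $BU=D(1)\subset D(2)\subset\cdots\subset D(\infty)$ of a
product of Eilenberg--MacLane spaces. Their Question~I asks whether
$D(d)\to D(\infty)$ is injective on homotopy groups, and their Question~IV
concerns the relative homology of the filtration. Hu \cite{Hu} showed that
injectivity fails for $d=2$. For this degree, \cite{CHM} finds a nonzero kernel
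in infinitely many dimensions and computes the relative homology away from $2$.
We know of no corresponding result for any $d\geq3$.

This paper treats all degrees, without classifying cycles. We compute the pure
part of $H^*(D(d);\Q)$ exactly. We prove that the remaining part is a nilpotent
ideal, and that it is asymptotically negligible, as is all torsion. This gives
an asymptotic answer to Question~IV for every $d$ and every coefficient field.
Question~I has a negative answer for every $d\geq2$, and the kernel grows
exponentially. The growth statement is new even for $d=2$.

There are three steps. The pure part is found by torus localization on a
resolution. This is the Chang--Skjelbred method \cite{CS}, used for singular
varieties as in Gonzales's work on operational theories \cite{Gon}.
Next, we control the irreducible subvarieties of fixed degree and codimension,
uniformly in their dimension. Here we rely on the theory around Stillman's
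conjecture: the work of Ananyan--Hochster \cite{AH}, the ultraproducts of
Erman--Sam--Snowden \cite{ESS}, Draisma's noetherianity theorem \cite{Dr}, and
the $\GL$-varieties of Bik--Draisma--Eggermont--Snowden \cite{BDES}. Our minimal
maps are modelled on the typical morphisms of \cite{BDES}; what we need in
addition is the topology of their fibers. For irreducible hypersurfaces, limits
in the number of variables were studied by Hyde \cite{Hyde} and W.~Chen
\cite{WC}. Lastly, the stable virtual series turns out to be a polynomial in
Euler products, and the modular transformation law forces it to vanish inside
the unit disk. Such a zero gives exponential growth by a logarithmic derivative
argument, familiar from the deviations of local rings \cite{Av}.

The results are stated in Section~\ref{sec:main}. After the preliminaries of
Section~\ref{sec:prelim}, the pure part is computed in Section~\ref{sec:pure}
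and the uniformity theorem is proved in Section~\ref{sec:uniform}.
Sections~\ref{sec:series} and~\ref{sec:homotopy} deal with Betti numbers and
homotopy groups. Section~\ref{sec:examples} works out degrees two and three.

\section{Main results}\label{sec:main}
Varieties are complex and reduced, and may be reducible. Coefficients are
rational unless a field $K$ is displayed, and $b_k(Z;K)=\dim_KH^k(Z;K)$.
For $0\leq p\leq n$ put
\[
 X^d_{p,n}=C_{p,d}(\PP^n),\qquad G=\Gr(p+1,n+1),\qquad v=\binom{n+1}{p+1}.
\]
The sums of linear cycles form the symmetric product $\SP^d(G)\subset X^d_{p,n}$.
The space $D(d)$ is the colimit of the $X^d_{p,n}$ under algebraic suspension and
linear inclusion. It contains $\SP^d(BU)$, and its cohomology inherits a mixed
Hodge structure with weight filtration $W_\bullet$. The colimit over $d$ is
$D(\infty)\simeq\prod'_{j\geq1}K(\Z,2j)$.

Regard $H^*(BU^d)$ as the ring of polynomials in the coefficients of $d$ series
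$a_i=1+c_{i,1}\tau+c_{i,2}\tau^2+\cdots$, the total Chern classes of the
universal quotient bundles. Then $H^*(\SP^d(BU))$ consists of the polynomials
symmetric in $a_1,\ldots,a_d$. Let $\mathcal R_d$ be the subring of symmetric
polynomials $f$ satisfying
\begin{equation}\label{eq:wheel}
 f\bigl(a(1+x\tau),\,a(1+y\tau),\,a_3,\ldots,a_d\bigr)
 =f\bigl(a(1+(x+y)\tau),\,a,\,a_3,\ldots,a_d\bigr)
\end{equation}
identically in $a,x,y,a_3,\ldots,a_d$. For $d=1$ there is no condition.

\begin{theorem}\label{thm:pure}
For all $d\geq1$ and $k\geq0$, restriction to $\SP^d(BU)$ gives an exact sequence
\begin{equation}\label{eq:pure}
 0\longrightarrow W_{k-1}H^k(D(d))\longrightarrow H^k(D(d))
 \longrightarrow\mathcal R_d^k\longrightarrow0.
\end{equation}
The kernel of $H^*(D(d))\to\mathcal R_d$ is a nilpotent ideal. Thus
$\mathcal R_d$ is the cohomology ring of $D(d)$ modulo its nilradical.
\end{theorem}

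\begin{theorem}\label{thm:finite}
Fix $d$. There are a constant $C$ and a finite set $\mathcal M$ of pairs $(i,M)$,
with $i\in\Z$ and $M$ a simple Hodge structure, such that the following hold for
all $p$ and $n$.
\begin{enumerate}
\item Every simple subquotient of $H^k(X^d_{p,n})$ is $M(-j)$ for some
$(i,M)\in\mathcal M$ with $k=i+2j$. In particular, its weight is at least $k-C$,
and its Hodge types $(a,b)$ satisfy $|a-b|\leq C$.
\item For every field $K$,
\begin{gather*}
 \dim_KH^*\bigl(X^d_{p,n},\SP^d(G);K\bigr)\leq(n+2)^Cv^{d-1},\\
 0\leq\dim_KH^*(X^d_{p,n};K)-\binom{v+d-1}{d}\leq(n+2)^Cv^{d-1}.
\end{gather*}
\end{enumerate}
\end{theorem}

The binomial coefficient is the Euler characteristic, computed by Lawson and Yau
\cite{LY}. So the total Betti number is asymptotic to the Euler characteristic
as $n\to\infty$, once $p$ and $n-p$ exceed a constant depending on $d$.

Put $q=t^2$, and define
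\begin{gather*}
 \Pv_Z(t)=\sum_{k,w}(-1)^k\dim\Gr^W_wH^k_c(Z)\,t^w,\qquad
 \mathcal A=\Q[t^{\pm1},(1-t^j)^{-1}:j\geq1],\\
 U(q)=\prod_{j\geq1}(1-q^j)^{-1},\qquad U(q)^d=\sum_{s\geq0}\mathsf p_d(s)q^s.
\end{gather*}
For $D(d)$ we use $H^k$ in place of $H^k_c$. By Theorem~\ref{thm:finite}(1), each
coefficient is a finite sum.

\begin{theorem}\label{thm:series}
For each pair $0\leq c<e$ there are finitely many $R_{c,e,a}\in\mathcal A$ and
integer-valued polynomials $f_{c,e,a}$ such that, for all $p$ and $n$,
\begin{gather*}
 1+\sum_{d\geq1}\Pv_{X^d_{p,n}}(t)z^d
 =\exp\Bigl(\sum_{e,j\geq1}\iota_e(p,n;t^j)\frac{z^{ej}}j\Bigr),\\
 \text{where}\quad
 \iota_e(p,n;t)=\sum_{c<e}\begin{bmatrix}n+1\\p+c+1\end{bmatrix}_q
 \sum_aR_{c,e,a}(t)\,q^{f_{c,e,a}(p)}.
\end{gather*}
There are rational functions $\rho_e\in\mathcal A\cap\Z[[t]]$, with $\rho_1=1$
and $\rho_2=-q^2/((1-q)(1-q^2))$, such that
\begin{equation}\label{eq:stable}
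 1+\sum_{d\geq1}\Pv_{D(d)}(t)z^d
 =\exp\Bigl(\sum_{e,j\geq1}U(q^j)\rho_e(t^j)\frac{z^{ej}}j\Bigr).
\end{equation}
\end{theorem}

\begin{theorem}\label{thm:betti}
Fix $d\geq2$. There is a constant $C$ such that, uniformly in the field $K$,
\begin{align*}
 b_{2s}(D(d);K)&=\frac{\mathsf p_d(s)}{d!}
   +O\bigl(s^Ce^{\pi\sqrt{2(d-1)s/3}}\bigr),\\
 b_{2s+1}(D(d);K)&=O\bigl(s^Ce^{\pi\sqrt{2(d-1)s/3}}\bigr).
\end{align*}
The same estimates hold for the pairs $(D(d),D(e))$ with $1\leq e<d$, and the
first holds for $\dim\mathcal R_d^{2s}$. In particular,
\[
 b_{2s}(D(d);K)\sim\frac1{\sqrt2\,d!}\Bigl(\frac d{24}\Bigr)^{(d+1)/4}
 s^{-(d+3)/4}\,e^{\pi\sqrt{2ds/3}}.
\]
\end{theorem}

\begin{theorem}\label{thm:homotopy}
Let $d\geq2$, and let $\kappa_m$ be the rank of the kernel of
$\pi_m(D(d))\to\pi_m(D(\infty))$. Then $\kappa_m>0$ for some $m\leq4d(d-1)$.
Moreover, there is $\gamma>1$ such that
$\sum_{m\leq M}\kappa_m\geq\gamma^M$ for all large $M$.
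\end{theorem}

\section{Geometry and cohomological preliminaries}\label{sec:prelim}
The spaces $X^d_{p,n}$ are simply connected, and $X^d_{p,n}\to D(d)$ is an
isomorphism on $\pi_m$ for $m\leq M_{p,n}=\min\{2p+1,2(n-p)\}$
\cite[Thm.~1.3 and \S3]{Hu}. Hence it is an isomorphism on cohomology, with any
coefficients, in degrees below $M_{p,n}$. The transition maps are algebraic, so
this defines the mixed Hodge structure on $H^k(D(d))$.

\subsection{Tame sequences}
Call a sequence of varieties $(Y_n)_{n\geq0}$ \emph{tame} if it has the following
properties.
\begin{enumerate}
\item[(T1)] There is a constant $C$ such that $\dim Y_n$ and
$\dim_KH_c^*(Y_n;K)$ are at most $(n+2)^C$, for all $n$ and all fields $K$.
\item[(T2)] There is a finite set of pairs $(i,M)$ such that every simple
subquotient of every $H^k_c(Y_n)$ is one of the $M(-j)$, with $k=i+2j$.
\item[(T3)] There are finitely many $R_a\in\mathcal A$ and integer-valued
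polynomials $f_a$ with $\Pv_{Y_n}=\sum_aR_aq^{f_a(n)}$ for all $n$.
\end{enumerate}

\begin{lemma}\label{lem:tame}
\textup{(a)} Let $Z_n\subset Y_n$ be closed. If two of the sequences $(Z_n)$,
$(Y_n)$, $(Y_n\setminus Z_n)$ are tame, so is the third.

\textup{(b)} Let $L=\prod_i\GL_{a_i}$, and let $\widetilde Y_n\to Y_n$ be Zariski
locally trivial principal $L$-bundles. If $(\widetilde Y_n)$ is tame, so is $(Y_n)$.
\end{lemma}
\begin{proof}
Part (a) follows from the long exact sequence. In (b), property (T3) holds
because $\Pv_L$ is a unit in $\mathcal A$. Put $N=\max a_i+\dim Y_n+1$, let
$\mathrm{St}$ be the product of the varieties of injections $\C^{a_i}\to\C^N$,
and let $Z=(\widetilde Y_n\times\mathrm{St})/L$. This is open in a vector bundle
over $Y_n$ of some rank $r$, and the complement has dimension at most $r-2$.
Thus $H_c^k(Y_n)(-r)\cong H_c^{k+2r}(Z)$ for $k\geq0$, and likewise over any
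field. On the other hand, $Z$ fibers over a product of Grassmannians, and its
restriction to a Schubert cell is the product of that cell with
$\widetilde Y_n$. The number of cells is polynomial in $N$. This gives (T1) and (T2).
\end{proof}

Call a variety \emph{$e$-acyclic} if it is smooth of pure dimension $e$ and has
the compactly supported integral cohomology of $\C^e$.

\begin{lemma}\label{lem:trace}
Let $f:Y'\to Y$ be a smooth surjection of smooth varieties with $e$-acyclic
fibers. Then $H_c^{k+2e}(Y')\cong H_c^k(Y)(-e)$, with any coefficients, and over
$\Q$ as mixed Hodge structures.
\end{lemma}
\begin{proof}
The trace map $Rf_!\Z\to\Z[-2e]$ is an isomorphism on stalks. The resulting
isomorphism is Poincar\'e dual to $f^*$.
\end{proof}

\subsection{Decomposition into components}
By a stratification we mean a finite partition into locally closed sets which can
be ordered so that every initial union is closed. The identifications below are
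morphisms that are homeomorphisms, so they preserve mixed Hodge structures.

Let $\Irr_e\subset X^e_{p,n}$ be the open set of irreducible subvarieties, taken
with multiplicity one. Let $N_{c,e}(p)\subset C_{p,e}(\PP^{p+c})$ be the open set
of irreducible subvarieties that span $\PP^{p+c}$. It is empty unless $c<e$, and
$N_{0,1}(p)$ is a point. Sort the points of $\Irr_e$ by the dimension $p+c$ of
their span, and then by the Schubert cell containing the span. This stratifies
$\Irr_e$ by sets
\[
 \sigma\cong\C^{|\lambda|}\times N_{c,e}(p),
\]
where $\lambda$ is a partition in a $(p+c+1)\times(n-p-c)$ rectangle. We write
$e_\sigma$ and $\lambda_\sigma$ for the data of $\sigma$.

\begin{lemma}\label{lem:pieces}
The variety $X^d_{p,n}$ is stratified by the \emph{pieces}
$\prod_\sigma\SP^{m_\sigma}(\sigma)$, where $\sum m_\sigma e_\sigma=d$.
The subvariety $\SP^d(G)$ is a union of pieces.
\end{lemma}
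\begin{proof}
Count the components of a cycle with multiplicity. Addition of cycles is proper,
so having at least $r$ components is a closed condition. For the same reason, the
locus with exactly $r$ components is the topological disjoint union of the spaces
$\prod_e\SP^{m_e}(\Irr_e)$ with $\sum m_e=r$ and $\sum em_e=d$. Number the strata
of each $\Irr_e$ so that initial unions are closed. Filtering by the sum of the
numbers of the components gives the pieces.
\end{proof}

\section{Restriction to linear cycles}\label{sec:pure}
Let $V=\C^{n+1}$ with $p<n$, and let $T\subset\GL(V)$ be the diagonal torus.
For a projective $T$-variety $Z$, the group $H^k_T(Z)$ is $H^k(Z_{(N)})$ for
large $N$, where $Z_{(N)}$ is the associated $Z$-bundle over $(\PP^N)^{n+1}$.

\begin{lemma}\label{lem:CS}
Let $Z$ be a projective $T$-variety with finitely many fixed points.

\textup{(a)} The kernel of $H^k_T(Z)\to H^k_T(Z^T)$ is $W_{k-1}$.

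\textup{(b)} Let $Y\to Z$ be an equivariant morphism, with $Y$ smooth and
projective, whose image contains all orbits of dimension at most one. If the
pullback of $f\in H^k_T(Z^T)$ to $Y^T$ extends to $Y$, then $f$ extends to $Z$.
\end{lemma}
\begin{proof}
Choose equivariant surjections $Z_0\to Z$ and $Z_1\to Z_0\times_ZZ_0$ from smooth
projective varieties. By \cite[Prop.~8.2.5]{Del}, the sequence
\[
 0\to W_{k-1}H^k_T(Z)\to H^k_T(Z)\to H^k_T(Z_0)\to H^k_T(Z_1)
\]
is exact, the last map being the difference of the two pullbacks. On $Z_0$ and
$Z_1$, restriction to the fixed locus is injective. Also $Z_0^T\to Z^T$ is
surjective, by Borel's fixed point theorem. This proves (a).

If $Y\to Z$ is surjective, take $Z_0=Y$. The two pullbacks of the extended class
agree on $Z_1^T$, hence on $Z_1$. So the class descends to $Z$, where it extends
$f$. In general, this case shows that $f$ extends to the image of $Y$. Its
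pullback to $Z_0^T$ therefore extends to the union of the orbits of dimension at
most one in $Z_0$. By the Chang--Skjelbred lemma \cite[Lem.~2.3]{CS}, it extends
to $Z_0$. Now apply the surjective case to $Z_0\to Z$.
\end{proof}

Let $\mathcal S$ be the tautological subbundle on $\Gr(p+2,V)$, and let
$Y_e=\PP(\Sym^e\mathcal S^\vee)$. It parametrizes a $(p+1)$-plane together with a
hypersurface of degree $e$ in it. Put $h=c_1(\mathcal O_{Y_e}(1))$.

\begin{lemma}\label{lem:skeleton}
The fixed points of $T$ in $X^d_{p,n}$ are the sums of coordinate $p$-planes.
Every orbit of dimension one lies in the image of
$Y=\coprod_{e_1+\cdots+e_r=d}Y_{e_1}\times\cdots\times Y_{e_r}$ under addition.
\end{lemma}
\begin{proof}
A subtorus fixing a cycle preserves each component. A component meets the open
$T$-orbit of the smallest coordinate subspace containing it. If the subtorus has
codimension $c\leq1$, its orbits in that open set have codimension at most $c$.
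So the component has codimension at most $c$ in the coordinate subspace.
\end{proof}

\begin{proposition}\label{prop:pure}
The sequence \eqref{eq:pure} is exact.
\end{proposition}
\begin{proof}
Fix $k$, and take $X=X^d_{p,n}$ with $p$ and $n-p$ large.

\emph{The image lies in $\mathcal R_d$.} We may assume $d\geq2$. Let
$\widetilde B$ be the fiber square of $\PP(\mathcal S^\vee)$ over $\Gr(p+2,V)$,
with hyperplane classes $x,y$. The two hyperplanes of $\mathcal S$ have quotient
bundles with total Chern classes $a(1+x\tau)$ and $a(1+y\tau)$, where
$a=c(V/\mathcal S)$. In degrees at most $k$, the cohomology of
$\widetilde B\times G^{d-2}$ is freely generated by $x$, $y$ and the coefficients
of $a,a_3,\ldots,a_d$. The addition map from this space to $X$ factors through
$Y_2\times G^{d-2}$, and $h$ pulls back to $x+y$. So a class from $X$ depends on
$x,y$ only through $x+y$. This is \eqref{eq:wheel}.

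\emph{The image contains $\mathcal R_d$.} Let $f\in\mathcal R^k_d$. Evaluating $f$
on the equivariant Chern classes of the quotient bundles gives
$f_T\in H^k_T(\SP^d(G))$. On $Y_{e_1}\times\cdots\times Y_{e_r}$, consider the
equivariant class obtained from $f$ by substituting, for each factor $Y_e$, the
$e$ arguments
\[
 a(1+h\tau),\ a,\ \ldots,\ a,\qquad a=c^T(V/\mathcal S).
\]
A fixed point of $Y_e$ is a monomial $\ell_1\cdots\ell_e$ on a coordinate
subspace. There the quotients $V/\ker\ell_b$ have classes $a(1+x_b\tau)$, and $h$
restricts to $x_1+\cdots+x_e$. By repeated use of \eqref{eq:wheel}, our class
agrees with $f_T$ at all fixed points. Lemmas~\ref{lem:CS}(b)
and~\ref{lem:skeleton} give a class in $H^k_T(X)$ which agrees with $f_T$ on
$X^T$. Its restriction to $\SP^d(G)$ is $f_T$, since
$H_T^*(\SP^d(G))\subset H_T^*(G^d)$ is detected at the fixed points.
Now forget the action.

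\emph{The kernel.} Since $H^k(\SP^d(G))$ is pure, the kernel contains $W_{k-1}$.
Conversely, let $\alpha\in H^k(D(d))$ vanish on $\SP^d(BU)$. The bundle
$\bigoplus_i\operatorname{pr}_i^*\mathcal O(-1)$ on $(\PP^N)^{n+1}$ lies in a trivial bundle
of some rank $n'+1$. This gives a morphism $X_{(N)}\to X^d_{p,n'}$, which is a
linear inclusion on each fiber and sends $(X^T)_{(N)}$ to sums of linear cycles.
The pullback of $\alpha$ is thus an equivariant extension of $\alpha|_X$ which
vanishes on $X^T$. It lies in $W_{k-1}$ by Lemma~\ref{lem:CS}(a), and so does $\alpha$.
\end{proof}

\section{Uniformity in the number of variables}\label{sec:uniform}
A \emph{polynomial functor} $P$ is a finite direct sum of Schur functors. The
letters $Q,Q'$ will denote polynomial functors with no constant summand.
A \emph{closed subset} $Z\subset P$ is a family of closed subvarieties
$Z(V)\subset P(V)$ preserved by all linear maps. This defines a topology on
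$\coprod_nP(\C^n)$. Let $\Map(Q,P)$ be the finite dimensional space of natural
polynomial maps $Q\to P$, and let $\Map(Q,Z)$ be the closed subvariety of those
with image in $Z$. We use three facts.
\begin{enumerate}
\item[(F1)] The topology is noetherian \cite{Dr}.
\item[(F2)] If $B\subset\Map(Q,P)$ is locally closed, the image of
$B\times Q\to P$ is constructible (Chevalley's theorem in \cite{BDES}; see also
\cite{Bl}).
\item[(F3)] A nonempty closed subset $Z$ has a nonempty open subset $Y$ with
$Y(V)$ smooth for all $V$.
\end{enumerate}
The last follows from the shift theorem of \cite{BDES}. That theorem gives a
nonzero function $h$ on some $Z(\C^k)$ such that the locus $h\neq0$ in
$Z(\C^k\oplus V)$ is naturally $B_0\times Q_0(V)$, for a variety $B_0$ which we
may take smooth. Let $Y(V)$ consist of the points mapped into $\{h\neq0\}$ by
some linear map $V\to\C^k$. It is smooth if $\dim V\geq k$. In general it is the
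fixed locus of $\C^*$ acting on $Y(V\oplus\C^k)$, so it is smooth as well.

\begin{theorem}\label{thm:uniform}
If $Y\subset P$ is locally closed, then $(Y(\C^n))_{n\geq0}$ is tame.
\end{theorem}

We will parametrize an open subset of $Y$ by an open subset of some $B\times Q$,
in such a way that each fiber is a fixed group times an acyclic variety.

\subsection{Almost all points}
Write $Q'<Q$ if $Q'$ has fewer irreducible summands than $Q$ in the highest
degree where these numbers differ. This order is well founded. A point of $P$
\emph{factors through} $Q$ if it is $\phi(y)$ for some $\phi\in\Map(Q,P)$ and some
point $y$ of $Q$. A set of points has \emph{level below $Q$} if there are finitely
many $Q'<Q$ such that each of its points factors through one of them. A statement
holds for \emph{almost all} points of $Q$ if the exceptions have level below $Q$.

Fix $m\geq\deg P,\deg Q$, and form the graded $\GL_m$-modules and algebras
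\[
 A=P(\C^m)^\vee,\quad E=Q(\C^m)^\vee=E_1\oplus\cdots\oplus E_m,\quad
 S=\Sym E,\quad R=\C[\Hom(V,\C^m)].
\]
The gradings are given by the scalars in $\GL_m$. All maps between these objects
will be equivariant, and $\Hom$ will refer to such maps. The Cauchy formula gives
\[
 Q(V)=\Hom(E,R),\qquad P(V)=\Hom(A,R),\qquad\Map(Q,P)=\Hom(A,S).
\]
We view $y\in Q(V)$ as an algebra map $S\to R$. Then $\phi(y)$ is the composite
$y\phi$. The group $\Gamma$ of equivariant automorphisms of $S$ acts on pairs by
$(\phi,y)\mapsto(\gamma\phi,y\gamma^{-1})$. It is connected, being an extension of
$L=\operatorname{Aut}(E)$, a product of general linear groups, by a unipotent group.
Call $\phi$ \emph{minimal} if it is not of the form $\epsilon\psi$, with
$\psi\in\Hom(A,S)$ and $\epsilon$ a noninvertible endomorphism of the algebra $S$.

\begin{lemma}\label{lem:ultra}
Let $\mathcal E$ be a set of points of $Q$ which does not have level below $Q$.
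There are points $y_i\in\mathcal E\cap Q(V_i)$ with the following property. Let
$\Omega$ be an ultrapower of $\C$ along a nonprincipal ultrafilter, and let
$\mathbf R$ be the graded ultraproduct of the rings $R$ attached to the $V_i$.
Then $\mathbf R=S_\Omega\otimes S'$ for a positively graded $\GL_m$-stable
polynomial subalgebra $S'$, and the ultraproduct $\mathbf y$ of the $y_i$ is the
inclusion of the first factor.
\end{lemma}
\begin{proof}
Enumerate the $Q'<Q$, and choose $y_i\in\mathcal E$ which factors through none of
the first $i$. The ring $\mathbf R$ is polynomial, and any homogeneous lift of a
basis of $\mathbf R_+/\mathbf R_+^2$ generates it freely \cite[\S\S2, 4]{ESS}.
Its graded pieces are semisimple $\GL_m$-modules. It therefore suffices to show
that $E_\Omega\to\mathbf R_+/\mathbf R_+^2$ is injective. Otherwise an irreducible
summand of $E_\Omega$, of degree $j$, maps into the subalgebra generated by a
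finite dimensional submodule of degrees less than $j$. Then $\mathbf y$ factors
through some $Q'<Q$. By \L o\'s's theorem, so do infinitely many $y_i$, contrary
to their choice.
\end{proof}

Call $y$ \emph{regular} if it sends a homogeneous basis of $E$ to a regular
sequence. Then $R$ is free over $S$. Part (b) below is a form of the universality
theorem of \cite{KZ,BDDE}.

\begin{lemma}\label{lem:generic}
\textup{(a)} Almost all $y$ are regular.

\textup{(b)} Let $Z\subset P$ be closed. For almost all $y$ and all $\phi$, one has
$y\phi\in Z$ if and only if $\phi\in\Map(Q,Z)$.

\textup{(c)} The points $y\phi$ with $\phi$ not minimal have level below $Q$.
\end{lemma}
\begin{proof}
(a) Otherwise apply Lemma~\ref{lem:ultra} to the irregular points. The collective
strength of $y_i(E)$ tends to infinity along the ultrafilter. But forms of fixed
number and degrees with large collective strength are a regular sequence
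\cite[Thm.~A]{AH}.

(b) The statement does not involve $m$, so we may enlarge $m$. By (F1), we may
assume that a point lies in $Z$ whenever all its images under linear maps to
$\C^m$ lie in $Z(\C^m)$. For regular $y$, freeness shows that the map
$\Hom_\C(V,\C^m)\to Q(\C^m)$, $\pi\mapsto Q(\pi)y$, is surjective. So both
conditions say that $\phi$ maps $Q(\C^m)$ into $Z(\C^m)$.

(c) The linear part of a noninvertible $\epsilon$ maps some $E_j$ into a proper
submodule $E_j'$. Then $\epsilon(S)$ lies in the algebra generated by $E_{<j}$,
$E_j'$ and $\epsilon(E_{>j})$. Hence $y\epsilon\psi$ factors through a proper
summand of $Q$.
\end{proof}

\subsection{Fibers of a minimal map}
Given $(\phi,y)$, let $I=y(E)R$ and
$\Phi=\{(\phi',y'):y'\phi'=y\phi\}$. For $0\leq j\leq m$, let
$\Phi_j\subset\Phi$ be defined by $y'=y$ on $E_{\leq j}$. Let
$\Phi_j^\circ\subset\Phi_j$ be defined by the further condition
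$(y'-y)(E)\subset R_+I$.

\begin{lemma}\label{lem:fiber}
For almost all $y$, the following hold for every minimal $\phi$.

\textup{(a)} If $(\phi',y')\in\Phi$, then $\phi'\in\Gamma\phi$ and $y'(E)R=I$.

\textup{(b)} For $1\leq j\leq m$, the image $\Sigma_j$ of $\Phi_{j-1}^\circ$ under
$(\phi',y')\mapsto(y'-y)|_{E_j}$ is a linear subspace of $\Hom(E_j,R)$.
\end{lemma}
\begin{proof}
These assertions, and minimality, are first order statements about elements of
bounded degree. By Lemma~\ref{lem:ultra} and \L o\'s's theorem, it is enough to
prove them over $\Omega$, when $R=S\otimes S'$ and $y$ is the inclusion. Here
$I=S_+R$.

Let $\mathfrak n$ be the space of equivariant $S'$-linear derivations of $R$ which
raise the $S'$-degree and kill $\phi(A)$. They are locally nilpotent. We claim that
\begin{equation}\label{eq:fiber}
 \Phi=\bigl\{(\gamma^{-1}\phi,\ \exp(\partial)\gamma):
 \gamma\in\Gamma,\ \partial\in\mathfrak n\bigr\}.
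\end{equation}
The right side is contained in the left. Conversely, let $(\phi',y')\in\Phi$, and
let $\gamma:S\to S$ be the reduction of $y'$ modulo $S'_+$. Then
$\gamma\phi'=\phi$, so $\gamma$ is invertible by minimality. The $S'$-linear
extension of $y'\gamma^{-1}$ is an endomorphism of $R$ which fixes $\phi(A)$ and
is the identity modulo $S'_+$. Its logarithm lies in $\mathfrak n$.

Next we show that $\partial(E)\subset S_+\otimes S'_+$ for $\partial\in\mathfrak n$.
If not, $\partial$ has a nonzero component $\beta:E_j\to S'_j$ for some $j$.
Choose $u:S'_j\to E_j$ such that $u\beta$ is a nonzero projector. Compose the
component $S\to S\otimes S'_j$ of $\partial$ with $1\otimes u$ and with
multiplication. The result is an equivariant derivation $\theta$ of $S$ which
kills $\phi(A)$ and satisfies $\theta(E_i)\subset S_{i-j}E_j$. On $S_+/S_+^2=E$ it
acts by $u\beta$ in degree $j$ and by zero in the other degrees. So its
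eigenvalues on $S$ are nonnegative integers, not all zero. The projection onto its
generalized kernel is then a noninvertible algebra endomorphism fixing $\phi(A)$.
This contradicts minimality.

Consequently $\exp(\partial)$ preserves $I$ and acts trivially on $I/R_+I$.
Together with \eqref{eq:fiber}, this proves (a). It also shows that the point
given by $(\gamma,\partial)$ lies in $\Phi_{j-1}^\circ$ exactly when $\gamma$ has
linear part $1$, $\gamma$ fixes $E_{<j}$, and $\partial$ kills $E_{<j}$. In that
case $\gamma|_{E_j}=1+\alpha$, where $\alpha\in\Hom(E_j,\Sym E_{<j})$ is
arbitrary. Also $\partial(E_j)\subset\Sym(E_{<j})\otimes S'$, which $\partial$
kills. Thus $(y'-y)|_{E_j}=\alpha+\partial|_{E_j}$. The admissible pairs
$(\alpha,\partial)$ form a vector space, and (b) follows.
\end{proof}

Let $\mathfrak d_{j,i}(\phi)$ be the finite dimensional $\GL_m$-module of all
derivations of $S$ of degree $-i$ which kill $\phi(A)$ and $E_{\leq j}$. Call a
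locally closed subvariety $B\subset\Map(Q,P)$ \emph{uniform} if it is smooth,
irreducible and $\Gamma$-stable, and the isomorphism types of the
$\mathfrak d_{j,i}(\phi)$, for $0\leq j\leq m$ and $1\leq i\leq m$, are constant
on it. These types are $\Gamma$-invariant and are determined by ranks of matrices
linear in $\phi$. So every $\Gamma$-stable subvariety is a finite disjoint union
of uniform ones.

\begin{lemma}\label{lem:rank}
Let $B$ be uniform, and define $\Psi_j(\phi,y)=(y\phi,\,y|_{E_{\leq j}})$ on
$B\times Q(V)$. There is a polynomial $e_j$ such that the kernel of $d\Psi_j$ has
dimension $e_j(\dim V)$ at every point with $y$ regular.
\end{lemma}
\begin{proof}
Put $\overline R=R/I$. By regularity, $R\cong S\otimes\overline R$ as an
equivariant $S$-module. A tangent vector $\dot y$ is then an invariant element of
$\operatorname{Der}(S)\otimes\overline R$. The pair $(\dot\phi,\dot y)$ is in the
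kernel when $\dot y$ kills $E_{\leq j}$ and $\dot\phi\otimes1+\dot y\phi=0$. The
component of $\dot y$ along $\overline R_0$ is any
$\theta\in\operatorname{Lie}\Gamma$ killing $E_{\leq j}$. It determines
$\dot\phi=-\theta\phi$, which is tangent to $B$. The kernel therefore has dimension
\[
 \dim\Hom(E_{>j},S)+\sum_{i=1}^m
 \dim\bigl(\mathfrak d_{j,i}(\phi)\otimes\overline R_i\bigr)^{\GL_m}.
\]
By the Koszul complex, $\overline R$ has the character of
$\sum_a(-1)^a\bigwedge^aE\otimes R$. The multiplicities in each graded piece of
$R$ are polynomials in $\dim V$.
\end{proof}

\subsection{The induction}
\begin{proof}[Proof of Theorem~\ref{thm:uniform}]
Every point of $P$ factors through the part of $P$ of positive degree. So it
suffices to prove, by induction on $Q$ and for all $P$, that $Y$ is tame if all
its points factor through $Q$. For $Q=0$, the sequence $Y(\C^n)$ is constant.

By noetherian induction on $\overline Y$ and Lemma~\ref{lem:tame}(a), we need only
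find one nonempty tame open subset of $Y$. Thus we may shrink $Y$ freely, and
assume it irreducible. The same argument, with (F2) and the induction hypothesis,
shows that every locally closed set of level below $Q$ is tame.

\emph{Step 1: the parametrization.}
Consider the points $y\phi$ where $\phi$ is not minimal, or where $y$ is an
exception to Lemma~\ref{lem:fiber}, to Lemma~\ref{lem:generic}(a), or to
Lemma~\ref{lem:generic}(b) for $\overline Y$. By (F2) they lie in a constructible
set of level below $Q$. If that set contains a nonempty open subset of $Y$, we are
done. Otherwise we shrink $Y$ to avoid it. Now every pair in
\[
 \widetilde Y=\{(\phi,y):y\phi\in Y\}
\]
has $\phi$ minimal and in $\Map(Q,\overline Y)$, and has $y$ regular and satisfying
Lemma~\ref{lem:fiber}.

Partition $\Map(Q,\overline Y)$ into uniform subvarieties. By (F2) and (F3), we
may assume that every $Y(V)$ is smooth and that $Y$ lies in the image of
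$B\times Q$ for one of them, $B$. Lemma~\ref{lem:fiber}(a) shows that
$\widetilde Y\subset B\times Q$. It is open there, since $Y$ is open in
$\overline Y$. Write $Y=\overline Y\setminus Z$ with $Z$ closed, and replace $B$ by
$B\setminus\Map(Q,Z)$. By Lemma~\ref{lem:generic}(b) for $Z$, the complement of
$\widetilde Y$ in $B\times Q$ has level below $Q$, as a subset of the polynomial
functor $\Map(Q,P)\oplus Q$. This complement is therefore tame. So is $B\times Q$.
Hence $\widetilde Y$ is tame.

\emph{Step 2: the fibers.}
Fix $V$ with $Y(V)$ nonempty. The map $\Psi_0:\widetilde Y(V)\to Y(V)$ is a
surjection of smooth irreducible varieties. It has constant rank by
Lemma~\ref{lem:rank}, so it is smooth. Fix $(\phi,y)\in\widetilde Y(V)$. The same
lemma shows that each $\Phi_j$ is smooth of dimension $e_j(\dim V)$, with tangent
spaces $\ker d\Psi_j$.

Since $y$ is regular, it identifies $E$ with $I/R_+I$. By
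Lemma~\ref{lem:fiber}(a), each point of $\Phi$ induces an automorphism of this
space. The resulting equivariant morphism $\Phi\to L$ gives
\[
 \Phi_j\cong\operatorname{Aut}(E_{>j})\times\Phi_j^\circ.
\]
Thus $\Phi_j^\circ$ is smooth, of a dimension independent of $(\phi,y)$. The
surjection $\Phi_{j-1}^\circ\to\Sigma_j$ has as fibers the varieties
$\Phi_j^\circ$ attached to the points of $\Phi_{j-1}^\circ$, and the kernels of
its differential are their tangent spaces. So it has constant rank and is smooth.
Its target is a vector space by Lemma~\ref{lem:fiber}(b). Finally $\Phi_m^\circ$ is
a point, because $y:S\to R$ is injective. Descending induction on $j$ and
Lemma~\ref{lem:trace} show that $\Phi_0^\circ$ is $e$-acyclic, with
$e=e_0(\dim V)-\dim L$.

\emph{Step 3: descent.}
As $y$ is injective on $E$, the space $\widetilde Y(V)$ maps $L$-equivariantly to a
product of Stiefel varieties. Hence it is a Zariski locally trivial principal
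$L$-bundle over a smooth variety $Y'(V)$. The sequence $Y'(\C^n)$ is tame by
Lemma~\ref{lem:tame}(b). The map $Y'(V)\to Y(V)$ is a smooth surjection with
fibers $\Phi_0^\circ$, and $e$ is a polynomial in $\dim V$. By
Lemma~\ref{lem:trace}, $Y$ is tame.
\end{proof}

\section{Poincar\'e polynomials and stable series}\label{sec:series}
\begin{proposition}\label{prop:N}
For fixed $c$ and $e$, the sequence $(N_{c,e}(p))_{p\geq0}$ is tame.
\end{proposition}
\begin{proof}
We may assume $c\geq1$. A cycle of codimension $c$ and degree $e$ in
$\PP(V^\vee)$ has a Chow form in the Schur module $P(V)=S_{(e^c)}V$. Let $Z(V)$ be
the affine cone of these forms. Let $Z'(V)$ be the cone of forms of cycles which
lie in a hyperplane or are sums of two nonzero effective cycles. For
$\dim V\leq c$, set $Z(V)=Z'(V)=P(V)$. A general linear map $V\to V'$ sends the
Chow form of a cycle to that of a linear section or of a cone. (If
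$\dim V=c<\dim V'$, it produces a multiple of a linear space.) So general linear
maps preserve $Z$ and $Z'$, and by closedness all linear maps do. Thus
$Z\setminus Z'$ is locally closed in $P$. Its value on $\C^{p+c+1}$ is a principal
$\C^*$-bundle over $N_{c,e}(p)$. Apply Theorem~\ref{thm:uniform} and
Lemma~\ref{lem:tame}(b).
\end{proof}

\begin{lemma}\label{lem:piecebound}
There is $C=C(d)$ such that, over any field, each piece of $X^d_{p,n}$ has
$\dim H_c^*\leq(n+2)^C$. Its groups $H^k_c$ vanish for
$k<2\sum_{m_\sigma>0}|\lambda_\sigma|$.
\end{lemma}
\begin{proof}
Taking barycenters splits off a factor $\C^{|\lambda_\sigma|}$ from
$\SP^m(\sigma)$, which gives the vanishing. Let $b=\dim_KH_c^*(\sigma;K)$ and
$r=2\dim\sigma$. Both are polynomially bounded in $n$ by Proposition~\ref{prop:N}.
The one-point compactification of $\SP^m(\sigma)$ is
$(\sigma^+)^{\wedge m}/\mathfrak S_m$. By Dold's theorem \cite{Dold}, its homology
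over $K$ depends only on that of $\sigma^+$. So we may replace $\sigma$ by a
disjoint union of $b$ real vector spaces of dimension at most $r$. Order $m$
points lexicographically, and record the first coordinate, if any, in which
consecutive points differ. This divides the symmetric product into at most
$b^m(r+1)^m$ open cells.
\end{proof}

Call a piece \emph{principal} if it involves $d$ distinct strata. These strata are
then Schubert cells of $G$, so the piece is an affine space. Let $\mu_k$ be the
number of principal pieces of real dimension $k$. Let $\epsilon_k$ be the sum of
$\dim_KH_c^k$ over all the other pieces. Since $\mu_k=0$ for odd $k$, the spectral
sequence of the stratification gives, for $X=X^d_{p,n}$,
\begin{equation}\label{eq:error}
 |b_k(X;K)-\mu_k|\leq\epsilon_{k-1}+\epsilon_k+\epsilon_{k+1},\qquad
 b_k(X,\SP^d(G);K)\leq\epsilon_k.
\end{equation}

\begin{proof}[Proof of Theorem~\ref{thm:finite}]
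The rational $H_c^*$ of a piece is a summand of a tensor product of at most $d$
groups $H_c^*(\sigma)$. Thus (1) follows from (T2) for the finitely many sequences
$N_{c,e}$ with $e\leq d$. The number of strata $\sigma$ with $e_\sigma\leq d$ is
at most $d^2(n+1)^dv$, and a nonprincipal piece involves at most $d-1$ of them.
Lemma~\ref{lem:piecebound} gives $\sum_k\epsilon_k\leq(n+2)^Cv^{d-1}$, after
enlarging $C$. The total Betti number exceeds the Euler characteristic by twice
the sum of the odd Betti numbers. So (2) follows from \eqref{eq:error}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:pure}]
Exactness is Proposition~\ref{prop:pure}. A product of $C+1$ homogeneous elements
of the kernel, of total degree $k$, lies in $W_{k-C-1}$. It is zero by
Theorem~\ref{thm:finite}(1). The ring $\mathcal R_d$ is a domain.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:series}]
Property (T3) for $N_{c,e}$ and the stratification of $\Irr_e$ show that
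$\Pv_{\Irr_e}=\iota_e$ has the stated form. The first identity follows from
unique decomposition into components and Macdonald's formula \cite{Mac},
\[
 \sum_{m\geq0}\Pv_{\SP^m(Z)}(t)z^m=\exp\Bigl(\sum_{j\geq1}\Pv_Z(t^j)z^j/j\Bigr).
\]
In the expression for $\Pv_{N_{c,e}(p)}$, combine the terms whose exponents differ
by a constant, and discard zero terms. No remaining exponent tends to $-\infty$,
since the sum has no pole at $t=0$. So $\Pv_{N_{c,e}(p)}$ converges
coefficientwise, as $p\to\infty$, to an element of $\mathcal A$. Let $\rho_e$ be
the sum of these limits over $c$. Each Gaussian binomial tends to $U(q)$, and
\eqref{eq:stable} follows. Finally, $N_{1,2}(p)$ is the complement of
$\SP^2(\PP^{p+1})$ in the projective space of quadrics. Therefore
$\rho_2=(1-q)^{-1}-(1-q)^{-1}(1-q^2)^{-1}$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:betti}]
For $k\in\{2s,2s+1\}$, compute $H^k(D(d);K)$ at $p=2s+2$, $n=2p$. Put
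$\Pi=\sum_{j\leq s+1}\mathsf p_{d-1}(j)$. A nonprincipal piece contributing to the
error in \eqref{eq:error} involves at most $d-1$ partitions, of total size at most
$s+1$. There are $O(\Pi)$ such pieces, so the error is $O(s^C\Pi)$ by
Lemma~\ref{lem:piecebound}. The number $\mu_{2s}$ counts sets of $d$ distinct
partitions of total size $s$. Hence $\mu_{2s}=\mathsf p_d(s)/d!+O(\Pi)$. The
elementary bound $\mathsf p_r(j)\leq e^{\pi\sqrt{2rj/3}}$ gives the two estimates.

The Betti numbers of $D(e)$, for $e<d$, are within the error term. This gives the
relative estimates. The kernel in \eqref{eq:pure} is a quotient of
$H^k(X,\SP^d(G))$, so it is within the error term too. The final formula is the
classical asymptotic for $\mathsf p_d(s)$ \cite{Mei}.
\end{proof}

\section{Homotopy kernels}\label{sec:homotopy}
\begin{lemma}\label{lem:weightzero}
One has $W_0H^k(X^d_{p,n})=0$ for $k>0$.
\end{lemma}
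\begin{proof}
The upper triangular unipotent group preserves only one irreducible subvariety of
$\PP^n$ in each dimension. So it has a unique fixed point in $X^d_{p,n}$. Filter
$X^d_{p,n}$ by the fixed loci of a normal series with quotients $\mathbb G_a$. Each
successive difference has a free $\mathbb G_a$-action, and so is stratified by
varieties of the form $\C\times Z$. Their compactly supported cohomology has
weights at least two.
\end{proof}

\begin{proposition}\label{prop:zero}
For $d\geq2$, the series $\Pv_{D(d)}(t)$ converges for $|t|<1$ and has a zero there.
\end{proposition}
\begin{proof}
Convergence follows from \eqref{eq:stable}. Put $t=e^{-1/(2\zeta)}$ with
$\operatorname{Re}\zeta>0$, write $F(\zeta)=\Pv_{D(d)}(t)$, and let
$\varkappa=\pi^2/6$. The transformation law of Dedekind's eta function reads
\[
 U(q^j)=\Bigl(\frac j{2\pi\zeta}\Bigr)^{1/2}e^{-j/(24\zeta)}\,
 e^{\varkappa\zeta/j}\,U\bigl(e^{-24\varkappa\zeta/j}\bigr).
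\]
Each $\rho_e(t^j)$ is meromorphic at $\zeta=\infty$. Substitute into
\eqref{eq:stable} and expand the last factors. For $\operatorname{Re}\zeta\geq1$ and $|\zeta|$
large, we get
\[
 F(\zeta)=\sum_{\alpha\leq d}g_\alpha(\zeta)e^{\varkappa\alpha\zeta},
 \qquad\alpha\in\tfrac1{d!}\Z,
\]
where each $g_\alpha$ is a convergent Laurent series in $\zeta^{-1/2}$. If
$g_\alpha\neq0$, write $g_\alpha\sim c_\alpha\zeta^{n_\alpha}$ with $c_\alpha\neq0$.
There is a constant $n^*$ bounding all the $n_\alpha$, such that for each
$\alpha_0$ the terms with $\alpha\leq\alpha_0$ sum to
$O(|\zeta|^{n^*}e^{\varkappa\alpha_0\operatorname{Re}\zeta})$.

A monomial in \eqref{eq:stable} containing some $U(q^j)$ with $j\geq2$ contributes
only to $\alpha\leq d-3/2$. Hence $g_d$ comes from $U(q)^d/d!$ alone, and $g_{d-1}$
comes from $U(q)^{d-1}\rho_2/(d-2)!$ alone. As $\rho_2\sim-\zeta^2/2$, we have
$n_{d-1}-n_d=5/2$. So the maximum
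\[
 \beta=\max_{\alpha<d,\ g_\alpha\neq0}\frac{n_\alpha-n_d}{d-\alpha}
\]
exists and is positive. Put $\omega_N=2\pi\sqrt{-1}\,d!\,N/\varkappa$ and
$\zeta_N=\omega_N+(\beta/\varkappa)\log\omega_N$. Then
$\operatorname{Re}\zeta_N\to\infty$, $\zeta_N/\omega_N\to1$, and
$e^{\varkappa\alpha\zeta_N}=\omega_N^{\beta\alpha}$. It follows that
\[
 \omega_N^{-n_d-\beta d}F(\zeta_N+\xi)\longrightarrow
 \sum_{n_\alpha+\beta\alpha=n_d+\beta d}c_\alpha e^{\varkappa\alpha\xi}
 \qquad(N\to\infty),
\]
locally uniformly in $\xi\in\C$. The limit is a Laurent polynomial in
$e^{\varkappa\xi/d!}$ with at least two terms, so it has a zero. By Hurwitz's
theorem, so does $F$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:homotopy}]
Let $\Delta(1+b_1\tau+b_2\tau^2+\cdots)=b_2^2-b_1b_3$. This function is unchanged
by inverting the series, and it vanishes on $(1+x\tau)/(1+y\tau)$. Therefore
\[
 \delta=\prod_{i<j}\Delta(a_i/a_j)
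\]
is a nonzero element of $\mathcal R_d$, of degree $4d(d-1)$. It vanishes on the
diagonal $BU\subset\SP^d(BU)$. The map from this diagonal to $D(\infty)$ is $d$
times the map $D(1)\to D(\infty)$, so it is a rational equivalence
\cite[Thm.~4.4]{LM}. Hence a lift of $\delta$ to $D(d)$ does not come from
$D(\infty)$, and $b_{4d(d-1)}(D(d))>b_{4d(d-1)}(BU)$. By
\cite[Prop.~6.2]{CHM}, the first degree in which these Betti numbers differ is the
first degree with $\kappa_m>0$.

Now let $X=X^d_{p,n}$. By Hain \cite{Hain}, the algebra $H^*(\Omega X)$ has a mixed
Hodge structure, and the Eilenberg--Moore spectral sequence from
$\bigoplus_r(\widetilde H^*(X)[1])^{\otimes r}$ to $H^*(\Omega X)$ is one of mixed
Hodge structures. This algebra is free graded commutative. Its space of
indecomposables in degree $m-1$, which we call $\pi^m$, is dual to
$\pi_m(X)\otimes\Q$.

By Theorem~\ref{thm:finite}(1) and Lemma~\ref{lem:weightzero}, a weight $w$ of
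$\widetilde H^k(X)$ satisfies $w\geq\max\{1,k-C\}$, where $C\geq1$ depends only on
$d$. Thus $k-1\leq Cw$. So the weight $w$ part of the spectral sequence is finite
dimensional, and $\Gr^W_w\pi^m=0$ for $m>Cw+1$. Taking Euler characteristics in
each weight gives
\[
 \frac1{\Pv_X(t)}=\prod_{w\geq1}(1-t^w)^{\chi_w},\qquad
 \chi_w=\sum_m(-1)^m\dim\Gr^W_w\pi^m.
\]
The coefficient of $t^N$ in $t\,\frac{d}{dt}\log\Pv_X$ is
$\sum_{w\mid N}w\chi_w$. Take $p$ and $n-p$ large compared with $N$. Then the
corresponding coefficient $\ell_N$ for $D(d)$ satisfies
\begin{equation}\label{eq:logder}
 |\ell_N|\leq N\sum_{m\leq CN+1}\rank\pi_m(D(d)).
\end{equation}

Let $t_1,\ldots,t_J$ be the distinct zeros of $\Pv_{D(d)}$ of least modulus $r$,
with multiplicities $\nu_j$. By Proposition~\ref{prop:zero}, $0<r<1$. Then
$\ell_N=-\sum_j\nu_jt_j^{-N}+o(r^{-N})$. A Vandermonde matrix is invertible, so
there is $c>0$ such that any $J$ consecutive large integers include an $N$ with
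$|\ell_N|\geq cr^{-N}$. By \eqref{eq:logder}, the sums
$\sum_{m\leq M}\rank\pi_m(D(d))$ grow at least exponentially in $M$. Each
$\pi_m(D(\infty))$ has rank at most one, and the theorem follows.
\end{proof}

\begin{remark}
The constants $C$ come from noetherian and ultraproduct arguments, and we have no
explicit bound for them. We do not compute the nilradical of $H^*(D(d))$, the
individual torsion groups, or the image of $\pi_*(D(d))$ in $\pi_*(D(\infty))$.
No result on stabilization with respect to $d$ has been used.
\end{remark}

\section{Examples}\label{sec:examples}
\begin{example}
For $d=2$, the cohomology is pure \cite[Thm.~2.1]{CHM}, so
$H^*(D(2))=\mathcal R_2$. Formula~\eqref{eq:stable} gives
$\frac12(U(q)^2+U(q^2))+U(q)\rho_2$, the series of \cite[Thm.~2.3]{CHM}. The class
$\delta=\Delta(a_1/a_2)$ has degree eight, so the bound $4d(d-1)$ in
Theorem~\ref{thm:homotopy} is attained.
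\end{example}

\begin{example}
Let $d=3$. Subtracting the reducible cubic hypersurfaces from all cubic
hypersurfaces shows that the contribution of $c=1$ to $\rho_3$ is
\[
 \frac1{1-q}+\frac{q^2}{(1-q)^2(1-q^2)}-\frac1{(1-q)(1-q^2)(1-q^3)}.
\]
For $c=2$, the subvarieties have minimal degree. They are the cones over the
twisted cubic, the cubic surface scroll, and $\PP^1\times\PP^2$, which involve
$m=4,5,6$ variables. In each case the stabilizer $H\subset\GL_m$ is connected, and
the contribution is $(-1)^mq^{\binom m2}/\Pv_H$. The three values of $\Pv_H$ are
$g_2$, $(q-1)q^2g_2$ and $g_2g_3/(q-1)$, where $g_a=\Pv_{\GL_a}$. The total is
\[
 \frac{q^5}{(1-q)(1-q^2)}\Bigl(1+\frac{q^2}{1-q}+\frac{q^6}{(1-q^2)(1-q^3)}\Bigr).
\]
Thus $\rho_3=q^4+3q^5+4q^6+8q^7+\cdots$, and \eqref{eq:stable} gives
\[
 \Pv_{D(3)}=1+q+2q^2+3q^3+5q^4+7q^5+11q^6+13q^7+\cdots.
\]
The ring $\mathcal R_3$ contains the algebraically independent classes
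$\sum_ic_{i,j}$, so $\dim\mathcal R_3^{14}\geq15$. Hence $D(3)$ has cohomology of
odd degree and weight $14$. The nilpotent ideal in Theorem~\ref{thm:pure} is
therefore nonzero for $d=3$.
\end{example}

\begin{thebibliography}{99}
\bibitem{AH} T.~Ananyan and M.~Hochster, \emph{Small subalgebras of polynomial rings and Stillman's conjecture}, J. Amer. Math. Soc. 33 (2020).
\bibitem{Av} L.~L.~Avramov, \emph{Infinite free resolutions}, in Six lectures on commutative algebra, Progr. Math. 166, 1998.
\bibitem{BDDE} A.~Bik, A.~Danelon, J.~Draisma and R.~H.~Eggermont, \emph{Universality of high-strength tensors}, Vietnam J. Math. 50 (2022).
\bibitem{BDES} A.~Bik, J.~Draisma, R.~H.~Eggermont and A.~Snowden, \emph{The geometry of polynomial representations}, Int. Math. Res. Not.; arXiv:2105.12621.
\bibitem{Bl} A.~Blatter, \emph{A functorial version of Chevalley's theorem on constructible sets}, arXiv:2406.09092.
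\bibitem{CS} T.~Chang and T.~Skjelbred, \emph{The topological Schur lemma and related results}, Ann. of Math. 100 (1974).
\bibitem{WC} W.~Chen, \emph{Stability in the cohomology of the space of complex irreducible polynomials in several variables}, Int. Math. Res. Not. (2021).
\bibitem{CH} Y.~Chen and W.~Hu, \emph{Chow groups and odd homology of Chow varieties of space curves}, arXiv:2611.35779.
\bibitem{CHM} Y.~Chen, W.~Hu and D.~Ma, \emph{Poincar\'e series of degree-two Chow varieties}, arXiv:2610.39498.
\bibitem{Del} P.~Deligne, \emph{Th\'eorie de Hodge III}, Publ. Math. IH\'ES 44 (1974).
\bibitem{Dold} A.~Dold, \emph{Homology of symmetric products and other functors of complexes}, Ann. of Math. 68 (1958).
\bibitem{Dr} J.~Draisma, \emph{Topological Noetherianity of polynomial functors}, J. Amer. Math. Soc. 32 (2019).
\bibitem{ESS} D.~Erman, S.~V~Sam and A.~Snowden, \emph{Big polynomial rings and Stillman's conjecture}, Invent. Math. 218 (2019).
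\bibitem{Gon} R.~Gonzales, \emph{Localization in equivariant operational $K$-theory and the Chang--Skjelbred property}, arXiv:1403.4412.
\bibitem{Hain} R.~Hain, \emph{The de Rham homotopy theory of complex algebraic varieties I}, $K$-Theory 1 (1987).
\bibitem{Hu} W.~Hu, \emph{Algebraic cycles of a fixed degree}, Proc. Amer. Math. Soc. 138 (2010); arXiv:0810.2840.
\bibitem{Hyde} T.~Hyde, \emph{Liminal reciprocity and factorization statistics}, Algebr. Comb. 2 (2019).
\bibitem{KZ} D.~Kazhdan and T.~Ziegler, \emph{Properties of high rank subvarieties of affine spaces}, Geom. Funct. Anal. 30 (2020).
\bibitem{LM} H.~B.~Lawson and M.-L.~Michelsohn, \emph{Algebraic cycles, Bott periodicity, and the Chern characteristic map}, Proc. Sympos. Pure Math. 48 (1988).
\bibitem{LY} H.~B.~Lawson and S.~S.-T.~Yau, \emph{Holomorphic symmetries}, Ann. Sci. \'Ecole Norm. Sup. 20 (1987).
\bibitem{Mac} I.~G.~Macdonald, \emph{The Poincar\'e polynomial of a symmetric product}, Proc. Cambridge Philos. Soc. 58 (1962).
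\bibitem{Mei} G.~Meinardus, \emph{Asymptotische Aussagen \"uber Partitionen}, Math. Z. 59 (1954).
\end{thebibliography}
\end{document}
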